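\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\def\Sfrak{\mathfrak{S}}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\fmaj}{fmaj}
\DeclareMathOperator{\maj}{maj}

\begin{document}

\title{The major index determinant by row reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the formula of Krattenthaler and Thibon for the determinant of the major index matrix using only elementary row operations. One round of subtractions makes the matrix for $\Sfrak_n$ block triangular, with multiples of the matrix for $\Sfrak_{n-1}$ on the diagonal. The same argument evaluates the flag major index determinant for colored permutations, and a version with one variable for each letter.
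\end{abstract}

\maketitle

\section{Introduction}

Write $\Sfrak_n$ for the symmetric group on $[n]=\{1,\ldots,n\}$, with products composed from right to left, and regard $w\in\Sfrak_n$ as the word $w(1)\cdots w(n)$. The \emph{descents} of $w$ are the positions $i<n$ with $w(i)>w(i+1)$, and their sum is the \emph{major index} $\maj(w)$. This note concerns the $n!\times n!$ matrix
\[ M_n=\left(q^{\maj(uv^{-1})}\right)_{u,v\in\Sfrak_n}, \]
whose determinant was found by Krattenthaler and first established by Thibon.

\begin{theorem}[Theorem 56, \cite{Kra99}]\label{thm:maj}
For every $n\geq 1$,
\[ \det M_n=\prod_{k=2}^{n}(1-q^{k})^{n!\,(k-1)/k}. \]
\end{theorem}

Our whole proof is already visible when $n=3$.

\begin{example}
Group the permutations by the position of the letter $3$, in the order $312,\,321\mid 132,\,231\mid 123,\,213$. Then
\[ M_3=\left(\begin{array}{cc|cc|cc}
1 & q & q^3 & q^2 & q & q^2\\
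q & 1 & q & q^2 & q^3 & q^2\\ \hline
q^3 & q^2 & 1 & q & q^2 & q\\
q & q^2 & q & 1 & q^2 & q^3\\ \hline
q^2 & q^3 & q^2 & q & 1 & q\\
q^2 & q & q^2 & q^3 & q & 1
\end{array}\right). \]
From rows $321$, $231$, $312$, $132$, in turn, subtract $q$ times rows $132$, $312$, $123$, $213$, respectively. The result is
\[ \begin{pmatrix}(1-q^3)M_2 & 0 & 0\\ 0 & (1-q^3)M_2 & 0\\ * & * & M_2\end{pmatrix},
\qquad\text{where } M_2=\begin{pmatrix}1&q\\q&1\end{pmatrix}. \]
Hence $\det M_3=(1-q^3)^4(1-q^2)^3$.
\end{example}

Thibon's proof \cite[Appendix C]{Kra99} finds the spectrum of $M_n$ through noncommutative symmetric functions \cite{KLT97}. Stanley \cite{Sta01} obtained the spectrum from the work of Bidigare, Hanlon, and Rockmore on hyperplane arrangements \cite{BHR99}.

The simplest earlier proof that we know, and the closest to ours, is due to McConville, Robertson, and Smyth \cite{MRS21}, who were guided by Zagier's treatment of the inversion number \cite{Zag92}. They first prove a result of Adin and Roichman \cite{AR01}: every permutation is uniquely a product $t_n^{a_n}\cdots t_2^{a_2}$ of powers of the cycles $t_k=(k,k-1,\ldots,1)$ with $0\leq a_k<k$, and its major index is $\sum a_k$. This factors $\sum_w q^{\maj(w)}w$ in the group ring. They then multiply each factor by $1-qt_k$, compute the determinant of $1-qt_k$ in the regular representation, and divide.

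We owe the choice of row operation to that paper, since it is left multiplication by $1-qt_n$ carried out on only some of the rows. Our contribution is the observation that the rows with $u(n)=n$ should be left alone. The operation then has determinant $1$, and it still produces a block triangular matrix. As a result, the normal form for permutations, the group ring factorization, and the auxiliary determinants all drop out. The one fact about the major index that remains is the effect of adding $1$ to every letter modulo $n$. This fact is well known from the study of Klyachko's idempotent \cite{Kly74}; see, for instance, the proof of \cite[Lemma 3.1(i)]{MR05}. Unlike the earlier proofs, ours does not compute the eigenvalues of $M_n$ or the determinants in irreducible representations.

Section~\ref{sec:maj} contains the complete proof of Theorem~\ref{thm:maj} and quotes no outside result. The other two sections are not needed for it. They apply the same row operation to colored permutations (Section~\ref{sec:fmaj}) and to a weighted matrix that is no longer a group matrix (Section~\ref{sec:weighted}).

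\section{Major index matrix}\label{sec:maj}

Let $c\in\Sfrak_n$ be the cycle $1\mapsto 2\mapsto\cdots\mapsto n\mapsto 1$.

\begin{lemma}\label{lem:shift}
For $w\in\Sfrak_n$,
\[ \maj(cw)+1=\begin{cases}\maj(w)+n & \text{if } w(n)=n,\\ \maj(w) & \text{otherwise.}\end{cases} \]
\end{lemma}

\begin{proof}
Let $w(i)=n$. Passing from $w$ to $cw$ turns the letter in position $i$ from the largest into the smallest, and keeps the relative order of the others. So a descent appears at $i-1$ if $i>1$, the descent at $i$ disappears if $i<n$, and no other descent changes. The major index thus changes by $(i-1)-i=-1$ if $i<n$, and by $n-1$ if $i=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maj}]
We have $M_1=(1)$, so let $n\geq 2$. Split the rows and the columns into the blocks $B_i=\{u\in\Sfrak_n\mid u(i)=n\}$ for $i\in[n]$. Each $B_i$ is a coset $\Sfrak_{n-1}g$, where $\Sfrak_{n-1}$ is the stabilizer of $n$. Since $(ag)(bg)^{-1}=ab^{-1}$, and a final letter $n$ creates no descent, every diagonal block of $M_n$ is a copy of $M_{n-1}$.

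For each $u\notin B_n$, subtract $q$ times row $cu$ from row $u$. Do this in increasing order of $u(n)$, so that row $cu$ is still unchanged when it is used. By Lemma~\ref{lem:shift} with $w=uv^{-1}$, the new entry in row $u$ and column $v$ is
\[ q^{\maj(w)}-q^{\maj(cw)+1}=\begin{cases}(1-q^n)\,q^{\maj(w)} & \text{if } w(n)=n,\\ 0 & \text{otherwise.}\end{cases} \]
The condition $w(n)=n$ says that $u$ and $v$ lie in the same block. The new matrix is therefore block lower triangular, and its diagonal consists of $n-1$ copies of $(1-q^n)M_{n-1}$ followed by one copy of $M_{n-1}$. Hence
\[ \det M_n=(1-q^n)^{(n-1)\,(n-1)!}\,(\det M_{n-1})^n, \]
and the theorem follows by induction on $n$.
\end{proof}

\section{Flag major index matrix}\label{sec:fmaj}

Fix $m\geq 1$. A \emph{colored letter} is an element of $[n]$ carrying between $0$ and $m-1$ bars. The $mn$ colored letters are ordered by
\[ \cdots<\bar{\bar{n}}<\bar{1}<\cdots<\bar{n}<1<\cdots<n. \]
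The group $\Sfrak_n^m$ of \emph{colored permutations} consists of the bijections of the colored letters that commute with adding a bar, where bars are counted modulo $m$. Such a bijection $g$ is determined by the word $g(1)\cdots g(n)$. If $\col(g)$ is the number of bars in this word and $\maj(g)$ is the sum of its descents, then the \emph{flag major index} of \cite{AR01} is $\fmaj(g)=m\maj(g)+\col(g)$.

The following formula was proved in \cite{MRS21}, in answer to \cite[Problem 49]{Kra05}, by means of a colored version of the Adin--Roichman normal form. Again the normal form can be avoided.

\begin{theorem}[\cite{MRS21}]\label{thm:fmaj}
For all $m,n\geq 1$,
\[ \det\left(q^{\fmaj(gh^{-1})}\right)_{g,h\in\Sfrak_n^m}=\prod_{k=1}^n(1-q^{mk})^{n!\,m^n(1-1/(mk))}. \]
\end{theorem}

\begin{proof}
Let $c\in\Sfrak_n^m$ send each colored letter to the next larger one, and the largest letter $n$ to the smallest. We claim that $\fmaj(cw)+1$ equals $\fmaj(w)+mn$ if $w(n)=n$, and equals $\fmaj(w)$ otherwise. The word of $w$ has exactly one letter with underlying value $n$, and $c$ changes the bars on no other letter. If this letter is barred, then it loses one bar and the descents are unchanged, so $\fmaj$ drops by $1$. If it is unbarred, then it gains $m-1$ bars and $\maj$ changes as in Lemma~\ref{lem:shift}. In that case $\fmaj$ changes by $m(n-1)+(m-1)=mn-1$ if $w(n)=n$, and by $-m+(m-1)=-1$ otherwise. This proves the claim.

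Call the matrix $F_n$, with $F_0=(1)$. Split its rows and columns into $mn$ blocks according to the colored letter $g^{-1}(n)$. The blocks are the right cosets of the stabilizer $\Sfrak_{n-1}^m$ of $n$, so each diagonal block is a copy of $F_{n-1}$. For each $g$ with $g(n)\neq n$, in increasing order of $g(n)$, subtract $q$ times row $cg$ from row $g$. By the claim, row $g$ is multiplied by $1-q^{mn}$ inside its diagonal block and becomes zero elsewhere. Only the rows of one block are untouched, so the result is block triangular and
\[ \det F_n=(1-q^{mn})^{(mn-1)\,m^{n-1}(n-1)!}\,(\det F_{n-1})^{mn}. \]
Induction on $n$ completes the proof.
\end{proof}

\section{Weighted major index matrix}\label{sec:weighted}

Let $S$ be a set of size $n\geq 1$. Take a variable $x_a$ for each $a\in S$, and write $x_T=\prod_{a\in T}x_a$ for $T\subseteq S$. Let $W_S$ be the matrix whose rows and columns are indexed by the bijections $S\to[n]$, with entries
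\[ W_S(u,v)=\prod_{j\text{ a descent of }uv^{-1}}x_{v^{-1}(1)}\cdots x_{v^{-1}(j)}. \]
These are Garsia's descent monomials \cite{Gar80}, which also appear in the multiparameter Klyachko idempotent of McNamara and Reutenauer \cite{MR05}. Setting every $x_a$ equal to $q$ gives back $M_n$. We include the next formula to illustrate the method and claim no priority for it.

\begin{theorem}\label{thm:weighted}
For every set $S$ of size $n\geq 1$,
\[ \det W_S=\prod_{\emptyset\neq T\subseteq S}(1-x_T)^{(|T|-1)\,(|T|-1)!\,(n-|T|)!}. \]
\end{theorem}

\begin{proof}
Both sides equal $1$ if $n=1$, so let $n\geq 2$ and let $c$ be as in Section~\ref{sec:maj}. For $a\in S$, put $B_a=\{u\mid u(a)=n\}$. Restricting bijections to $S\setminus\{a\}$ identifies the diagonal block indexed by $B_a$ with $W_{S\setminus\{a\}}$.

Let $u\in B_a$, let $v$ be any column, and put $i=v(a)$, so that $uv^{-1}$ has the letter $n$ in position $i$. By the proof of Lemma~\ref{lem:shift}, replacing $u$ by $cu$ adds the factor $x_{v^{-1}(1)}\cdots x_{v^{-1}(i-1)}$ to $W_S(u,v)$ and, if $i<n$, removes the factor $x_{v^{-1}(1)}\cdots x_{v^{-1}(i-1)}x_a$. Thus
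\[ W_S(u,v)-x_aW_S(cu,v)=\begin{cases}(1-x_S)\,W_S(u,v) & \text{if } v\in B_a,\\ 0 & \text{otherwise.}\end{cases} \]
Fix $b\in S$ and perform this subtraction on every row $u\notin B_b$, in increasing order of $u(b)$. The result is block triangular, so
\[ \det W_S=(1-x_S)^{(n-1)\,(n-1)!}\prod_{a\in S}\det W_{S\setminus\{a\}}. \]
A proper subset $T$ of $S$ lies in exactly $n-|T|$ of the sets $S\setminus\{a\}$, so the formula follows by induction.
\end{proof}

\begin{thebibliography}{MRS21}

\bibitem[AR01]{AR01}
R.~M. Adin and Y.~Roichman, \emph{The flag major index and group actions on polynomial rings}, European J. Combin. \textbf{22} (2001), 431--446.

\bibitem[BHR99]{BHR99}
P.~Bidigare, P.~Hanlon, and D.~Rockmore, \emph{A combinatorial description of the spectrum for the Tsetlin library and its generalization to hyperplane arrangements}, Duke Math. J. \textbf{99} (1999), 135--174.

\bibitem[Gar80]{Gar80}
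A.~M. Garsia, \emph{Combinatorial methods in the theory of Cohen--Macaulay rings}, Adv. Math. \textbf{38} (1980), 229--266.

\bibitem[Kly74]{Kly74}
A.~A. Klyachko, \emph{Lie elements in the tensor algebra}, Siberian Math. J. \textbf{15} (1974), 914--920.

\bibitem[KLT97]{KLT97}
D.~Krob, B.~Leclerc, and J.-Y. Thibon, \emph{Noncommutative symmetric functions II: Transformations of alphabets}, Internat. J. Algebra Comput. \textbf{7} (1997), 181--264.

\bibitem[Kra99]{Kra99}
C.~Krattenthaler, \emph{Advanced determinant calculus}, S\'em. Lothar. Combin. \textbf{42} (1999), Art. B42q; arXiv:math/9902004.

\bibitem[Kra05]{Kra05}
C.~Krattenthaler, \emph{Advanced determinant calculus: a complement}, Linear Algebra Appl. \textbf{411} (2005), 68--166; arXiv:math/0503507.

\bibitem[MR05]{MR05}
P.~McNamara and C.~Reutenauer, \emph{$P$-partitions and a multi-parameter Klyachko idempotent}, Electron. J. Combin. \textbf{11}(2) (2005), R21; arXiv:math/0509125.

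\bibitem[MRS21]{MRS21}
T.~McConville, D.~Robertson, and C.~Smyth, \emph{Determinantal formulas with major indices}, Proc. Amer. Math. Soc. \textbf{149} (2021), 5101--5117; arXiv:2102.13005.

\bibitem[Sta01]{Sta01}
R.~P. Stanley, \emph{Generalized riffle shuffles and quasisymmetric functions}, Ann. Comb. \textbf{5} (2001), 479--491.

\bibitem[Zag92]{Zag92}
D.~Zagier, \emph{Realizability of a model in infinite statistics}, Comm. Math. Phys. \textbf{147} (1992), 199--210.

\end{thebibliography}

\end{document}
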